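\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\gt}{\mathfrak}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\gZ}{{\EuScript Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\vth}{\vartheta}
\newcommand{\bbk}{{\Bbbk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ct}{\operatorname{\mathsf{ct}}}
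\newcommand{\id}{{\rm id}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\wq}{{\widehat{\q}}}
\newcommand{\pu}{[\![u]\!]}
\newcommand{\lu}{(\!(u)\!)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1ex

\title[Invariants of twisted current algebras]{Invariants of twisted current algebras: \\
a short proof of the Panyushev--Yakimova theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vth$ be a finite order automorphism of a reductive Lie algebra $\g$. Panyushev and
Yakimova proved that the algebra $\gZ_1$ of $\g[t^{-1}]^\vth$-invariants in $\gS(\g[t]^\vth)$
is a Poisson-commutative polynomial ring and found its free generators. We give a short direct
proof. Commutativity is an elementary property of a skew-symmetric form over a power series
ring, and the argument covers their non-reductive cases too. The generators are obtained from
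Kostant's regularity criterion and one gauge transformation. No contractions, codimension
estimates, or classification results are involved.

Independently, we show that the twisted Poisson analogue $\gZ_2$ of the Feigin--Frenkel centre
is Poisson-commutative without the assumption on the index that was imposed earlier.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. The letter $\q$ stands
for an arbitrary finite-dimensional Lie algebra, and $\g$ for a nonzero reductive one.

Let $\vth$ be an automorphism of $\q$ of order $m$. Fix a primitive $m$-th root of unity $\zeta$
and, for $k\in\Z$, write $\q_k$ for the $\zeta^k$-eigenspace of $\vth$. Put $u=t^{-1}$. The
{\it twisted loop algebra} is $\wq^\vth=\bigoplus_{k\in\Z}\q_ku^k\subset\q[t,t^{-1}]$. For a
subspace of $\q[t,t^{-1}]$, the superscript $\vth$ denotes its intersection with $\wq^\vth$.
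The Lie algebra $\q[u]^\vth$ acts on $\q[t]^\vth\cong\wq^\vth/(u\q[u])^\vth$ and on
$(t\q[t])^\vth\cong\wq^\vth/\q[u]^\vth$. This gives two subalgebras of the Poisson algebra
$\gS(\q[t]^\vth)$:
\[
\gZ_1(\q)=\gS(\q[t]^\vth)^{\q[u]^\vth} \quad\text{and}\quad
\gZ_2(\q)=\gS((t\q[t])^\vth)^{\q[u]^\vth}.
\]
They are twisted Poisson counterparts of the universal Gaudin subalgebra and of the
Feigin--Frenkel centre. In the paper of Panyushev and Yakimova \cite{PY}, they are denoted by
$\gZ(\wq^\vth,[0])$ and $\gZ(\wq^\vth,t)$. The variants $\gZ(\wq^\vth_-,[0])$ and
$\gZ(\wq^\vth,t^{-1})$ result from the substitution $(t,\vth)\mapsto(t^{-1},\vth^{-1})$ and need
no separate treatment.

The main theorem of \cite{PY}, see Theorems 2.2, 2.7, and 2.8 there, has two parts.
\begin{itemize}
\item[\sf (A)] If $\q_0^*$ contains a regular element of $\q^*$, then $\gZ_1(\q)$ is
Poisson-commutative. This applies to every reductive Lie algebra.
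\item[\sf (B)] The algebra $\gZ_1(\g)$ is a polynomial ring in infinitely many variables. For
semisimple $\g$, its free generators are the basic invariants of $\g_0$ and the nonzero higher
$t$-polarisations of the basic invariants of $\g$, the latter chosen to be $\vth$-eigenvectors.
\end{itemize}
Both parts are derived in \cite{PY} from results of Yakimova \cite[Thms.\,2.3\,\&\,4.6]{Y} on a
nilpotent contraction $\q_{(\infty)}$, applied to all the direct sums $\q^{\oplus n}$. In
\cite{Y}, commutativity comes from a pencil of compatible Poisson brackets. The invariants are
studied by means of a Jacobian criterion and the {\sl codim}--$2$ property of
$\g_0\ltimes\g_{(\infty)}$, which in turn depends on an analysis of folded root systems.

Special cases of {\sf (B)} are older. For $\vth=\id$, it goes back to Ra\"is and Tauvel
\cite{RT}, see also \cite[Sect.\,2.4]{BD}. Panyushev \cite[Thm.\,4.1]{P} proved polynomiality if
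$\g_0$ contains a regular nilpotent element of $\g$. Slofstra \cite[Sect.\,2]{Sl} computed the
cohomology $H^*(\p,\g_0;\gS(\p^*))$ for the {\it standard\/} parahoric subalgebras $\p$ of a
twisted loop algebra, and his result in degree zero amounts to {\sf (B)} for the automorphisms
whose Kac label at the extra node is positive. He uses twisted jet schemes, a regular semisimple
slice, and a Kostant slice. These two works are the closest to ours.

In Section~\ref{sec-main}, we prove {\sf (A)} and {\sf (B)} in full generality, see
Theorems~\ref{comm} and~\ref{free} and their corollaries. Part {\sf (A)} is linear algebra over
$\bbk\pu$. For {\sf (B)}, we check that the proposed generators define a surjective map whose
generic fibres are orbits. Both properties are verified one coefficient at a time, starting from
a regular element, as is usual for $\vth=\id$. The obstacle in the twisted case is that some
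fibres of $\g_0\to\g_0/\!\!/G_0$ may contain no regular elements of $\g$. We therefore solve the
equations for another automorphism $\sigma$ and carry the solution back by a gauge transformation
$u^\lambda$. Such transformations are taken from Kac \cite[Ch.\,8]{Kac}, and our choice of a
shortest $\lambda$ adapts the familiar way of moving a point into an alcove. The new point is that
this step suffices for all $\vth$ at once. The description of the image of $\gZ_1(\g)$ in
$\gS(\g)$ \cite[Thm.\,3.1]{PY} follows in a few lines.

The abstract of \cite{PY} also asserts that $\gZ_2(\g)$ is Poisson-commutative. In the text, this
is quoted from \cite[Thm.\,8.2]{fo} under the assumption that a certain contraction $\g_{(0)}$ has
index $\rk\g$, which is conjectured to hold always, see \cite[Remark\,2.9]{PY}. In order to cover
this assertion as well, we prove it in Section~\ref{sec-FF} without that assumption. That section
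uses the affine Grassmannian and is not needed for {\sf (A)} or {\sf (B)}. We do not settle the
conjecture on the index, and we do not revisit the conditional description of the image of
$\gZ_2(\g)$ in \cite[Thm.\,3.2]{PY}.

\section{Notation and standard facts}\label{sec-prelim}

Set $\cO=\bbk\pu$ and $K=\bbk\lu$. The coefficient of $u^k$ in a series $x$ is denoted by $x_k$,
and $\ct\!:K\to\bbk$ takes the constant term. For $\gamma\in\q^*$, let $\q^\gamma$ be the kernel
of the form $\gamma([\,\,,\,])$. The least value of $\dim\q^\gamma$ is the {\it index} $\ind\q$,
and $\gamma$ is {\it regular} if $\dim\q^\gamma=\ind\q$. We view $\q_k^*$ as the subspace of
$\q^*$ annihilating the other eigenspaces of $\vth$.

\subsection{Twisted currents as functions}\label{subs-fun}
The dual space of $\q[t]^\vth$ consists of the series $\xi=\sum_{k\ge0}\xi_ku^k$ with
$\xi_k\in\q_{-k}^*$. The value of $\xi$ on $a$ is $\ct\xi(a)$, where $\xi(a)\in K$ is defined by
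$K$-linearity. Note that $\ct\xi(a)=0$ for $a\in u\q[u]$. Thus each $f\in\gS(\q[t]^\vth)$ is a
polynomial in finitely many coefficients of $\xi$, its differential $d_\xi f$ lies in
$\q[t]^\vth$, and the Leibniz rule gives
\begin{equation}\label{formulas}
\{f_1,f_2\}(\xi)=\ct\xi([d_\xi f_1,d_\xi f_2]),\qquad
(b{\cdot}f)(\xi)=\ct\xi([b,d_\xi f])\ \text{ for } b\in\q[u]^\vth .
\end{equation}

Suppose that $\q=\g$ is semisimple. The Killing form $(\,\,,\,)$ identifies $\g_{-k}^*$ with
$\g_k$, and the dual of $\g[t]^\vth$ with the Lie algebra
\[
\p=\g\pu^\vth:=\prod_{k\ge0}\g_ku^k .
\]
Since $(x,[b,a])=-([b,x],a)$, formula \eqref{formulas} shows that $\gZ_1(\g)$ is the algebra of
invariants of the {\it adjoint\/} action of $\p$. More precisely,
\begin{equation}\label{union}
\gZ_1(\g)=\bigcup_{N\ge0}\bbk[\p_N]^{\p_N},\quad\text{where }\ \p_N=\p/(\p\cap u^{N+1}\g\pu).
\end{equation}

\subsection{Semisimple Lie algebras}\label{subs-facts}
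Let $\g$ be semisimple of rank $r$, with adjoint group $G$. Choose free homogeneous generators
$F_1,\dots,F_r$ of $\gS(\g)^\g=\bbk[\g]^G$ such that $\vth(F_i)=\zeta^{\ell_i}F_i$, and consider
the map $F=(F_1,\dots,F_r)\!:\g\to V=\bbk^r$. Let $D\in\bbk[\g]^G$ be the discriminant, which is
nonzero exactly on the regular semisimple elements. Besides elementary structure theory, we use
three classical facts.
\begin{itemize}
\item[\sf (F1)] \cite[Thm.\,9]{Ko} If $y\in\g$ is regular, then $d_yF$ is surjective. Its kernel
is then $[\g,y]$, for reasons of dimension.
\item[\sf (F2)] \cite[Lemma\,8.1]{Kac}, \cite[Ch.\,3,\,\S\,3]{GOV} For any $\vth$ of finite order,
$\g_0$ is the Lie algebra of a connected reductive subgroup $G_0\subset G$. The centraliser $\te$
in $\g$ of a Cartan subalgebra $\te_0\subset\g_0$ is a Cartan subalgebra of $\g$.
\item[\sf (F3)] (Chevalley) The algebra $\gS(\g_0)^{\g_0}=\bbk[\g_0]^{G_0}$ has $r_0=\dim\te_0$
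free generators. The map $H=(H_1,\dots,H_{r_0})\!:\g_0\to\bbk^{r_0}$ given by such generators
separates semisimple $G_0$-orbits, and $H(\te_0)=\bbk^{r_0}$.
\end{itemize}

Fix $\te_0$ and $\te$ as in {\sf (F2)}, so that $\te_0=\te^\vth$. Let $\Lambda$ be the lattice of
all $\lambda\in\te_0$ such that $\ad\lambda$ has integer eigenvalues. It spans $\te_0$, and the
Killing form is integral and positive definite on it. By {\sf (F2)}, we can fix $\rho\in\Lambda$
on which no root of $(\g,\te)$ vanishes. For $\lambda\in\Lambda$ and $s\in\bbk^\times$, let
$s^\lambda\in G_0$ act as $s^j$ on the $j$-eigenspace of $\ad\lambda$. The element
$u^\lambda\in G(K)$ is defined in the same way.

\subsection{Polarisations}\label{subs-pol}
For $y\in\g\pu$, write $F(y)=\sum_{k\ge0}F^{(k)}(y)u^k$. The components $F_i^{(k)}$ of $F^{(k)}$,
restricted to $\p$, are the {\it $t$-polarisations} of $F_i$. In \cite{PY}, they are denoted by
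$(F_i)_{[-k]}$.

Let $V_k\subset V$ be the coordinate subspace given by the indices $i$ with $k+\ell_i\in m\Z$, and
let $\tau$ be the operator on $V$ acting on each $V_k$ as $\zeta^k$. Then
$F\circ\sigma=\tau\circ F$ for every $\sigma$ in the coset $G\vth$. Suppose also that
$\sigma^m=\id$. Let $\g_k(\sigma)$ be the $\zeta^k$-eigenspace of $\sigma$ and put
$\g\pu^\sigma=\prod_{k\ge0}\g_k(\sigma)u^k$. This space is defined by the equation
$y(\zeta u)=\sigma y(u)$. Hence
\begin{equation}\label{Vk}
F^{(k)}(y)\in V_k\quad\text{for all }\ y\in\g\pu^\sigma .
\end{equation}
In particular, $F_i^{(k)}$ vanishes on $\p$ unless $k+\ell_i\in m\Z$.

\subsection{Igusa's lemma}
We need only the following easy form of this well-known criterion.

\begin{lm}\label{igusa}
Let $\pi\!:X\to W$ be a surjective polynomial map of finite-dimensional vector spaces. If
$f\in\bbk[X]$ is constant on the fibres of $\pi$ over a dense open subset $W^\circ\subset W$, then
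$f\in\pi^*\bbk[W]$.
\end{lm}
\begin{proof}
Let $\Gamma\subset W\times\bbk$ be the closure of the image of $(\pi,f)$. The image of
$\pi^{-1}(W^\circ)$ contains a dense open subset of $\Gamma$, on which the projection
$\Gamma\to W$ is injective. As the characteristic is zero, this projection is birational. Hence
$a\circ\pi=f\cdot(b\circ\pi)$ for some coprime $a,b\in\bbk[W]$ with $b\ne0$. Since $\pi$ is
surjective, $a$ vanishes wherever $b$ does. Therefore $b$ is a constant.
\end{proof}

\section{Invariants of a twisted current algebra}\label{sec-main}

We begin with an arbitrary $\q$.

\begin{thm}\label{comm}
If $\q_0^*$ contains a regular element of $\q^*$, then $\{\gZ_1(\q),\gZ_1(\q)\}=0$.
\end{thm}
\begin{proof}
Let $f_1,f_2\in\gZ_1(\q)$. It suffices to show that $\{f_1,f_2\}(\xi)=0$ whenever $\xi_0$ is
regular in $\q^*$, because this is a non-empty open condition. Put $a_i=d_\xi f_i$ and consider
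the $K$-bilinear form $\omega(a,b)=\xi([a,b])$ on $\q\lu$.

For $y\in\q_j$ and $n\ge0$, we have $\ct\omega(yu^n,a_i)=0$. Indeed, for $n\equiv j\pmod m$ this
is the invariance of $f_i$, see \eqref{formulas}. For the other $n$, it holds because all
exponents occurring in $\omega(yu^n,a_i)$ are congruent to $n-j$. Thus
\begin{equation}\label{uO}
\omega(\q,a_i)\subset u\cO .
\end{equation}

Write $\q=\gt m\oplus\q^{\xi_0}$. The Gram matrix of $\omega$ in a basis of $\gt m$ is invertible
modulo $u$, hence invertible over $\cO$. On the other hand,
$\rk\omega\le\dim\q-\ind\q=\dim\gt m$, since the larger minors of $\gamma([\,\,,\,])$ vanish
identically in $\gamma\in\q^*$. Therefore $\q\lu=\gt m\lu\oplus\ker\omega$. Let $a_i'$ be the
component of $a_i$ in $\gt m\lu$. By \eqref{uO} and the invertibility of the Gram matrix,
$a_i'\in u\gt m\pu$. Consequently $\omega(a_1,a_2)=\omega(a_1',a_2')\in u^2\cO$, and
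$\{f_1,f_2\}(\xi)=\ct\omega(a_1,a_2)=0$.
\end{proof}

\begin{cl}
The algebra $\gZ_1(\q)$ is Poisson-commutative if $\vth=\id$ or if $\q$ is reductive.
\end{cl}
\begin{proof}
In the first case, $\q_0^*=\q^*$. In the second, take the element $\rho$ of
Section~\ref{subs-facts} for $[\q,\q]$ and extend the linear function $(\rho,\cdot\,)$ by zero to
the centre.
\end{proof}

\begin{ex}
Some hypothesis is needed in Theorem~\ref{comm}. Let $\q$ be the three-dimensional Heisenberg
algebra with $[x,y]=z$. Take $m=3$, $x,y\in\q_2$, and $z\in\q_1$. Then $xt,yt\in\gZ_1(\q)$, while
$\{xt,yt\}=zt^2$.
\end{ex}

Until the end of the proof of Theorem~\ref{free}, $\g$ is semisimple. The first lemma is the
standard method of successive approximation.

\begin{lm}\label{hensel}
Let $\sigma\in G\vth$ satisfy $\sigma^m=\id$, and let $y_0\in\g^\sigma$ be regular in $\g$.
\begin{itemize}
\item[\sf (i)] For any sequence $c_k\in V_k$, $k\ge1$, there is $y\in\g\pu^\sigma$ with constant
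term $y_0$ such that $F^{(k)}(y)=c_k$ for all $k\ge1$.
\item[\sf (ii)] Suppose that $y,y'\in\g\pu^\sigma$ have constant term $y_0$ and that
$F^{(k)}(y)=F^{(k)}(y')$ for $k\le N$. Then a product of operators $\exp(\ad zu^k)$, with $k\ge1$
and $z\in\g_k(\sigma)$, takes $y$ to $y'$ modulo $u^{N+1}$.
\end{itemize}
\end{lm}
\begin{proof}
Passing to eigenspaces in {\sf (F1)}, we obtain exact sequences
\[
\g_k(\sigma)\xrightarrow{\ \ad y_0\ }\g_k(\sigma)\xrightarrow{\ d_{y_0}F\ }V_k\longrightarrow0 .
\]
For $k\ge1$, Taylor's formula gives
\[
F^{(k)}(y)=d_{y_0}F(y_k)+F^{(k)}(y_0+\dots+y_{k-1}u^{k-1}),
\]
and the last summand lies in $V_k$ by \eqref{Vk}. So $y_1,y_2,\dots$ can be chosen one after
another, which proves {\sf (i)}.

In {\sf (ii)}, assume that $y\equiv y'\pmod{u^k}$, where $1\le k\le N$. Then
$d_{y_0}F(y_k'-y_k)=0$, whence $y_k'-y_k=[z,y_0]$ for some $z\in\g_k(\sigma)$. The operator
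$\exp(\ad zu^k)$ preserves $F$ and takes $y$ to $y'$ modulo $u^{k+1}$. Now use induction on $k$.
\end{proof}

For $\lambda\in\Lambda$, put $\sigma_\lambda=\zeta^{-\lambda}\vth\in G\vth$. The two factors
commute, so $\sigma_\lambda^m=\id$. Moreover, $\sigma_\lambda$ agrees with $\vth$ on $\te$. Hence
$\te\cap\g^{\sigma_\lambda}=\te_0$, and $\te_0$ is a Cartan subalgebra of $\g^{\sigma_\lambda}$.

\begin{lm}\label{gauge}
There is $\lambda\in\Lambda$ such that $\sigma=\sigma_\lambda$ has the following properties:
\begin{itemize}
\item[\sf (a)] $\sigma$ fixes a regular nilpotent element of $\g$;
\item[\sf (b)] for each $k\ge1$, all eigenvalues of $\ad\lambda$ on $\g_k(\sigma)$ are at
least $-k$.
\end{itemize}
\end{lm}
\begin{proof}
Since $\vth(\rho)=\rho$, the simple roots determined by $\rho$ are permuted by $\vth$. For each
orbit $I$, choose a $\vth$-eigenvector $e_I$ in the sum of the corresponding root spaces, with
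eigenvalue $\zeta^{n_I}$, say. These root spaces are permuted transitively, so $e_I$ has a nonzero
component in each of them. Hence $\sum_Ie_I$ is regular nilpotent. It is fixed by
$\sigma_\lambda$, if $\lambda\in\Lambda$ is defined by $\alpha(\lambda)=n_I$ for $\alpha\in I$.

Among all $\lambda\in\Lambda$ satisfying {\sf (a)}, take one with the least $(\lambda,\lambda)$.
Assume that {\sf (b)} fails. Then, for some $k\ge1$, there is a nonzero $y\in\g_k(\sigma)$ of
$\te_0$-weight $\beta$ with $\beta(\lambda)+k<0$. In particular, $\beta\ne0$. Choose
$y'\in\g_{-k}(\sigma)$ of weight $-\beta$ with $(y,y')\ne0$. The element $\eta=[y,y']$ lies in
$\te\cap\g^\sigma=\te_0$, and $(\eta,h)=(y,y')\beta(h)$ for $h\in\te_0$. Since $\beta$ is integral
and the Killing form is positive definite on $\Lambda$, we have $\beta(\eta)\ne0$. Rescale $y'$ so
that $\beta(\eta)=2$. Then $(y,\eta,y')$ is an $\gt{sl}_2$-triple, $\eta\in\Lambda$, and
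$2(\lambda,\eta)=\beta(\lambda)(\eta,\eta)$.

Put $w(s)=\exp(s\ad y)\exp(-s^{-1}\ad y')\exp(s\ad y)\in G$ and $w=w(1)$. Multiplying matrices in
${\rm SL}_2$, one finds $w(s)=s^\eta w$. Hence $\sigma w\sigma^{-1}=w(\zeta^k)=\zeta^{k\eta}w$,
that is, $\sigma_{\lambda+k\eta}=w\sigma w^{-1}$. Thus $\lambda+k\eta$ also satisfies {\sf (a)}.
But
\[
(\lambda+k\eta,\lambda+k\eta)-(\lambda,\lambda)=k\,(\eta,\eta)\,(\beta(\lambda)+k)<0,
\]
contrary to the choice of $\lambda$.
\end{proof}

\begin{prop}\label{onto}
For any $h\in\te_0$ and any sequence $c_k\in V_k$, $k\ge1$, there is $x\in\p$ such that
$H(x_0)=H(h)$ and $F^{(k)}(x)=c_k$ for all $k\ge1$.
\end{prop}
\begin{proof}
Take $\lambda$ and $\sigma$ from Lemma~\ref{gauge}. Let $\te_0\oplus\gt n$ be a Borel subalgebra
of the reductive algebra $\g^\sigma$ for which $\lambda$ is dominant, $\gt n$ being the sum of the
positive root spaces. Any nilpotent element of $\g^\sigma$ can be conjugated into $\gt n$. By
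{\sf (a)}, $\gt n$ therefore contains an element $e$ that is regular in $\g$. The regular elements
form an open cone, so after rescaling $e$ we may assume that $h+e$ is regular too.
Lemma~\ref{hensel}{\sf (i)} yields $y\in\g\pu^\sigma$ with $y_0=h+e$ and $F^{(k)}(y)=c_k$ for
$k\ge1$.

Set $x=u^\lambda y$. Then $F(x)=F(y)$. If $v\in\g_k(\sigma)$ and $[\lambda,v]=jv$, then
$v\in\g_{k+j}$ and $u^\lambda(vu^k)=vu^{k+j}$. For the terms of $y$, we always have $k+j\ge0$.
This follows from {\sf (b)} if $k\ge1$, and from the dominance of $\lambda$ if $k=0$. Hence
$x\in\p$.

Collecting the terms with $k+j=0$, we obtain $x_0=h+e'+z$, where $e'\in\gt n$ commutes with
$\lambda$ and $z$ is a sum of eigenvectors of $\ad\lambda$ with negative eigenvalues. Choose
$\mu\in\Lambda$ that is positive on the roots of $\gt n$. As $s\to0$, we have
$s^{-\lambda}x_0\to h+e'$ and $s^\mu(h+e')\to h$. Since $H$ is $G_0$-invariant, $H(x_0)=H(h)$.
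\end{proof}

\begin{thm}\label{free}
Let $\g$ be semisimple. Then $\gZ_1(\g)$ is freely generated by $H_1,\dots,H_{r_0}$ and the
polarisations $F_i^{(k)}$ with $k\ge1$ and $k+\ell_i\in m\Z$. The latter are exactly the nonzero
polarisations with $k\ge1$.
\end{thm}
\begin{proof}
Fix $N\ge0$. The listed elements with $k\le N$ are the coordinates of the map
\[
\pi\!:\p_N\to W=\bbk^{r_0}\times V_1\times\dots\times V_N,\qquad
x\mapsto\bigl(H(x_0),F^{(1)}(x),\dots,F^{(N)}(x)\bigr).
\]
They are $\p_N$-invariant, because $H$ is $\g_0$-invariant and the identity $d_xF([b,x])=0$
remains true over $\cO$. By Proposition~\ref{onto} and {\sf (F3)}, $\pi$ is surjective. In
particular, its coordinates are algebraically independent. The remaining polarisations vanish
by \eqref{Vk}.

The restriction $D|_{\g_0}$ is a polynomial in $H_1,\dots,H_{r_0}$, and $D(\rho)\ne0$. Let
$W^\circ\subset W$ be the dense open subset on which this polynomial is nonzero. Take
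$f\in\bbk[\p_N]^{\p_N}$. It is invariant under $G_0$ and under all $\exp(\ad zu^k)$ with $k\ge1$
and $z\in\g_k$. Suppose that $\pi(x)=\pi(x')\in W^\circ$. Then $x_0$ and $x_0'$ are regular
semisimple in $\g$, and they are $G_0$-conjugate by {\sf (F3)}. Applying an element of $G_0$ and
then Lemma~\ref{hensel}{\sf (ii)} with $\sigma=\vth$, we get $f(x)=f(x')$. By Lemma~\ref{igusa},
$f\in\pi^*\bbk[W]$. In view of \eqref{union}, this completes the proof.
\end{proof}

\begin{cl}\label{red}
For any reductive $\g$, the algebra $\gZ_1(\g)$ is a polynomial ring in infinitely many variables.
\end{cl}
\begin{proof}
If $\gt z$ is the centre of $\g$, then $\gZ_1(\g)=\gS(\gt z[t]^\vth)\otimes\gZ_1([\g,\g])$.
\end{proof}

Let $\psi\!:\gS(\g[t]^\vth)\to\gS(\g)$ be induced by $t\mapsto1$. For semisimple $\g$ and
$v=\sum_{j=0}^{m-1}v_j$ with $v_j\in\g_j$, write
$F_i(\sum_jv_ju^j)=\sum_{n\ge0}F_{i,n}(v)u^n$. The polynomials $F_{i,n}$ generate the algebra
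called $\gZ_\times(\g,\vth^{-1})$ in \cite{PY}. For reductive $\g$, one adds a basis of $\gt z$ to
these generators.

\begin{cl}
The image $\psi(\gZ_1(\g))$ is generated by $\gZ_\times(\g,\vth^{-1})$ and $\gS(\g_0)^{\g_0}$.
\end{cl}
\begin{proof}
As $\psi(\gt z[t]^\vth)=\gt z$, we may assume that $\g$ is semisimple. The map $\g\to\p$ dual to
$\psi$ sends $v$ to $(1-u^m)^{-1}\sum_jv_ju^j$. Hence
\[
\sum_{k\ge0}\psi(F_i^{(k)})u^k=(1-u^m)^{-\deg F_i}\sum_{n\ge0}F_{i,n}u^n .
\]
Since $1-u^m$ is a unit in $\cO$, the elements $\psi(F_i^{(k)})$ and $F_{i,n}$ have the same
linear span. Now apply Theorem~\ref{free}.
\end{proof}

\section{The twisted analogue of the Feigin--Frenkel centre}\label{sec-FF}

Let $\g$ be semisimple. As in Section~\ref{subs-fun}, $\gZ_2(\g)$ is the algebra of
$\p$-invariant polynomials on $\p^+=\{x\in\p\mid x_0=0\}$. We show that it is algebraic over the
polarisations. The reason is the ind-projectivity of affine Springer fibres, the varieties
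introduced by Kazhdan and Lusztig \cite{KL}.

Let $\Theta$ be the semilinear automorphism of $\g\lu$ with
$\Theta(yu^k)=\zeta^{-k}\vth(y)u^k$. Its fixed points constitute a form of $\g$ over
$K_0=\bbk(\!(u^m)\!)$. The $K_0$-points of the adjoint group of this form make up the centraliser
$\cG$ of $\Theta$ in $G(K)$. Put $\cP=\cG\cap G(\cO)$. This group acts on $\p_N$ through the
algebraic group $G(\cO/u^{N+1})^\Theta$, whose Lie algebra is $\p_N$. As the latter group has
finitely many components, $\gZ_2(\g)$ is integral over $\bbk[\p^+]^{\cP}$. Two more standard facts
are needed.
\begin{itemize}
\item[\sf (F4)] \cite[II.3.3,\,III.2.3]{Se} Any torsor under a torus over $K_0$ has a $K_0$-point.
\item[\sf (F5)] \cite[Sect.\,1.2\,\&\,2.3]{Zhu} The affine Grassmannian $\Gr=G(K)/G(\cO)$ is the
union of an increasing sequence of projective varieties. If $o$ is its base point and $U$ is the
kernel of the evaluation $G(\bbk[t])\to G$ at $t=0$, then $\gamma\mapsto\gamma o$ is an open
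embedding $U\to\Gr$.
\end{itemize}

\begin{lm}\label{count}
Let $f\in\bbk[\p^+]^{\cP}$, and let $x\in\p^+$ satisfy $D(x)\ne0$ in $K$. Then $f$ takes at most
countably many values on the set $\{x'\in\p^+\mid F(x')=F(x)\}$.
\end{lm}
\begin{proof}
Any such $x'$ is conjugate to the regular semisimple element $x$ over the algebraic closure of
$K_0$, and the conjugating elements form a torsor under a $K_0$-torus. By {\sf (F4)},
$x'=g^{-1}x$ for some $g\in\cG$. So it is enough to study the function $go\mapsto f(g^{-1}x)$ on
\[
Y=\{go\mid g\in\cG,\ g^{-1}x\in u\g\pu\}\subset\Gr .
\]
This function is well defined, because $f$ is $\cP$-invariant.

Conjugation by $\Theta$ acts on $\Gr$. We claim that each $\cG$-orbit in the closed subset
$\Gr^\Theta$ is open in it. Suppose that $g\in G(K)$ and $go$ is fixed, that is,
$\Theta':=g^{-1}\Theta g\in G(\cO)\Theta$. The kernel of $G(\cO)\to G$ has a complete filtration
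whose quotients are $\bbk$-vector spaces, and a finite group has no first cohomology in these.
As $\Theta'$ has finite order, we can therefore change $g$ within $gG(\cO)$ so that
$\Theta'\in G\Theta$. Then $\Theta'$ normalises $U$. Since $U\cap G(\cO)=\{1\}$, a point
$g\gamma o$ with $\gamma\in U$ is fixed exactly when $\gamma$ commutes with $\Theta'$, that is,
when $g\gamma g^{-1}\in\cG$. By {\sf (F5)}, this proves the claim.

It follows that $\cG o$ is closed in $\Gr$, and hence so is $Y$. For $g\in\cG$, our function is
given on the chart $Y\cap gUo$ by $g\gamma o\mapsto f(\gamma^{-1}g^{-1}x)$, so it is regular.
Thus it takes finitely many values on each of the countably many projective varieties that
exhaust $Y$.
\end{proof}

\begin{thm}\label{FF}
For any reductive $\g$ and any $\vth$ of finite order, $\{\gZ_2(\g),\gZ_2(\g)\}=0$.
\end{thm}
\begin{proof}
The centre of $\g$ contributes a Poisson-central tensor factor, so assume that $\g$ is semisimple.
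Extending scalars, we may also assume that $\bbk$ is uncountable. Let $A\subset\gZ_2(\g)$ be the
algebra generated by the restrictions of all $F_i^{(k)}$ to $\p^+$.

The usual Adler--Kostant--Symes argument shows that $\{A,A\}=0$. Namely, for $k+\ell_i\in m\Z$,
the differential $a$ of $F_i^{(k)}|_{\p^+}$ at $x$ is the polar part of the series
$u^{-k}\operatorname{grad}F_i(x)$, and this series commutes with $x$. Thus $[x,a]=[x,a']$ for some
$a'\in\g\pu$. For two such differentials, $(x,[a,b])=(x,[a',b'])\in u\cO$, and the constant term
is zero.

Next we show that every $f\in\bbk[\p^+]^{\cP}$ is algebraic over $A$. A basis of $\g$ consisting
of $\vth$-eigenvectors provides countably many coordinates on $\p^+$. Let $\bbk_0\subset\bbk$ be a
countable field containing the coefficients of $f$, $F$, and $D$ in this basis. Let $E$ be the
field of rational functions in the coordinates over $\bbk_0$, and $E'\subset E$ the subfield
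generated over $\bbk_0$ by all $F_i^{(k)}|_{\p^+}$. Every $\bbk_0$-embedding $E\to\bbk$ is the
evaluation at a point $x\in\p^+$. Here $D(x)\ne0$, since $D(u^m\rho)\ne0$ and the embedding is
injective. Fix one such embedding $\iota$. If $f$ were transcendental over $E'$, then
$\iota|_{E'}$ would extend to an embedding of $E$ sending $f$ to any prescribed element of $\bbk$
that is transcendental over $\iota(E')$. There are uncountably many such elements, and all the
resulting points have the same value of $F$. This contradicts Lemma~\ref{count}.

Hence $\gZ_2(\g)$ is algebraic over $A$. In characteristic zero, a derivation that kills $A$ kills
everything algebraic over $A$. This gives first $\{A,\gZ_2(\g)\}=0$ and then
$\{\gZ_2(\g),\gZ_2(\g)\}=0$.
\end{proof}

\end{document}
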